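\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{properties}[theorem]{Properties}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remarks}[theorem]{Remarks}

\DeclareMathOperator{\cf}{cf}

\begin{document}

\title[Regular ultrafilters and exponents]{A short proof of Lipparini's theorem\\ on regular ultrafilters and exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a ZFC theorem of Lipparini which includes the following statements.

(a) If $m\geq 1$ and the ultrafilter $D$ is $(\beth_m(\kappa^{+n}),\beth_m(\kappa^{+n}))$-regular, then $D$ is $\mu$-decomposable for some $\mu$ with $\kappa\leq\mu\leq 2^\kappa$ (Theorem \ref{main}(a$'$)).

(b) If $\kappa$ is a strong limit cardinal and $D$ is $(\beth_m(\kappa^{+n}),\beth_m(\kappa^{+n}))$-regular, then $D$ is $(\cf\kappa,\cf\kappa)$-regular or is $\mu$-decomposable for unboundedly many $\mu<\kappa$ (Theorem \ref{main}(b)).

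The theorem is proved in full, with its hypotheses on the size of ultrapowers and with an arbitrary base of exponentiation. We pass from $\kappa$ to $\kappa^{+n}$ in one step, by restricting functions to small subsets of their domain. No estimate involving the cofinality of an ultrapower is needed, and the proof of (a) does not use the Kunen--Prikry theorem.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Regularity and decomposability are two ways of measuring how far an ultrafilter is from being complete. Much about them is independent of ZFC, but some implications between them hold outright. The best known one says that regularity descends from $\lambda^+$ to $\lambda$ \cite{Ch,CC,KP}. The corresponding statement for $2^\lambda$ and $\lambda$ can fail \cite[Section 3]{L}. Nevertheless, Lipparini \cite[Theorem 4.3]{L} showed that regularity at a cardinal obtained from $\kappa$ by finitely many successors and powers forces decomposability somewhere between $\kappa$ and $2^\kappa$.

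Our purpose is to simplify the proof of this theorem, which is the leading result of \cite{L} (items (a) and (b) of its abstract). We assume that decomposability fails throughout an interval, and we count the elements of some ultrapowers. Only elementary cardinal arithmetic is taken for granted; references serve to give credit and are not used in any proof. The argument is compared with the earlier ones after the statement of Theorem \ref{main}.

We now fix the terminology. Throughout, $D$ is an ultrafilter over a set $I$. The letters $\kappa,\lambda,\mu,\rho,\theta,\Theta$ denote infinite cardinals, $\nu\geq 2$ is a cardinal, and $m,n,p$ are natural numbers. The $n$-th successor of $\kappa$ is $\kappa^{+n}$, while $\beth_0(\kappa)=\kappa$ and $\beth_{m+1}(\kappa)=2^{\beth_m(\kappa)}$. We write ${}^A B$ for the set of functions from $A$ to $B$, and $f_D$ for the class of $f:I\to A$ in the ultrapower $\prod_D A$. The cardinal $|\prod_D A|$ is at least $|A|$ and is a nondecreasing function of $|A|$.

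$D$ is \emph{$(\mu,\lambda)$-regular} if there are sets $X_\alpha\in D$ ($\alpha<\lambda$) such that each $i\in I$ lies in $X_\alpha$ for fewer than $\mu$ indices $\alpha$.

$D$ is \emph{$\mu$-decomposable} if some function from $I$ to a set of size $\mu$ takes $\mu$ values on every member of $D$.

Two abbreviations will be convenient. We call $[\kappa,\theta]$ a \emph{gap} if there is no $\mu$ with $\kappa\leq\mu\leq\theta$ for which $D$ is $\mu$-decomposable. We call $\theta$ \emph{stable} if $|\prod_D\theta|=\theta$.

The following facts are standard.

\begin{properties}\label{basic}
(i) If $[\kappa,\theta]$ is a gap, then every function from $I$ to a set of size $\leq\theta$ takes fewer than $\kappa$ values on some member of $D$.

(ii) If some $f:I\to\lambda$ is unbounded in $\lambda$ on every member of $D$, then $D$ is $(\lambda,\lambda)$-regular and $(\cf\lambda,\cf\lambda)$-regular. This is the case whenever $D$ is $\lambda$-decomposable.

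(iii) If $\lambda=\kappa^{+n}$, there is a family $\mathcal C$ of at most $\lambda$ subsets of $\lambda$, each of size $\leq\kappa$, such that every subset of $\lambda$ of size $\leq\kappa$ is contained in a member of $\mathcal C$.
\end{properties}

\begin{proof}
(i) Given $f$, choose $X\in D$ with $|f[X]|$ least, and redefine $f$ outside $X$ so that its range is $f[X]$. It now takes $|f[X]|$ values on every member of $D$. Since $|f[X]|\leq\theta$ and $[\kappa,\theta]$ is a gap, $|f[X]|<\kappa$.

(ii) Take a strictly increasing cofinal sequence $(\gamma_\xi)$ in $\lambda$, of length $\lambda$ or $\cf\lambda$ respectively. The sets $\{i\mid f(i)\geq\gamma_\xi\}$ are in $D$, and each $i$ lies in them for only boundedly many $\xi$.

(iii) For $n=0$ take $\{\kappa\}$. Given a family for $\lambda$, copy it by a bijection onto each ordinal in $[\lambda,\lambda^+)$. The union of the copies works for $\lambda^+$, since subsets of $\lambda^+$ of size $\leq\kappa$ are bounded.
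\end{proof}

\section{Up to successors and powers.}\label{up}

The two propositions of this section are classical, and we include their short proofs. For the first, compare \cite{Kei}, \cite[Lemma 4]{AJ} and the proofs of \cite[Theorems 3.2 and 4.3]{L}.

\begin{prop}\label{closure}
Suppose that $\theta$ is stable. Then:

(i) $\theta^+$ and $2^\theta$ are stable, hence so is every $\beth_m(\theta^{+n})$;

(ii) $D$ is not $(\theta,\theta)$-regular.
\end{prop}

\begin{proof}
(i) In the linear order $\prod_D\theta^+$, the predecessors of $f_D$ form a copy of the ultraproduct of the ordinals $f(i)$. These have size $\leq\theta$, so $f_D$ has at most $|\prod_D\theta|=\theta$ predecessors. Hence the $\theta^+$ constants are cofinal, and the order has size $\theta^+$.

By extensionality, an element of the ultrapower of the power set of $\theta$ is determined by the set of its members, which is a subset of $\prod_D\theta$. So $|\prod_D 2^\theta|\leq 2^\theta$.

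(ii) Let $f_\alpha$ ($\alpha<\theta$) represent all the elements of $\prod_D\theta$. If $(X_\alpha)_{\alpha<\theta}$ witnessed regularity, we could choose $g(i)\in\theta\setminus\{f_\alpha(i)\mid i\in X_\alpha\}$ for each $i$. Then $g$ would differ from each $f_\alpha$ everywhere on $X_\alpha$, which is impossible.
\end{proof}

The next result is due to Chang \cite{Ch} under additional hypotheses, and to Chudnovsky and Chudnovsky \cite{CC} and Kunen and Prikry \cite{KP} in general. The proof is the usual Ulam matrix argument, as in \cite[Theorem 2.2]{L}. We need it only for the supplementary clauses about $\kappa^{+p}$ in Theorem \ref{main}.

\begin{prop}\label{ulam}
If $D$ is $(\lambda^+,\lambda^+)$-regular, then $D$ is $(\lambda,\lambda)$-regular.
\end{prop}

\begin{proof}
Let $(X_\alpha)_{\alpha<\lambda^+}$ witness the hypothesis. Choose $g_\alpha:I\to\lambda$ so that, for each $i$, the map $\alpha\mapsto g_\alpha(i)$ is injective on $\{\alpha\mid i\in X_\alpha\}$. If some $g_\alpha$ is unbounded on every member of $D$, apply \ref{basic}(ii). Otherwise there is one $\gamma<\lambda$ such that $\{i\in X_\alpha\mid g_\alpha(i)<\gamma\}\in D$ for $\lambda^+$ many $\alpha$. Each $i$ lies in these sets for at most $|\gamma|<\lambda$ indices $\alpha$.
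\end{proof}

\section{Across a gap.}\label{across}

\begin{theorem}[Lipparini {\cite[Theorem 4.3]{L}}]\label{main}
Suppose that $|\prod_D\Theta|>\Theta$. (This holds, in particular, if $D$ is $(\Theta,\Theta)$-regular.)

(a) If $\Theta=\nu^{\kappa^{+n}}$, then $D$ is $\mu$-decomposable for some $\mu$ with $\kappa\leq\mu\leq\nu^\kappa$. If moreover $\nu^\kappa=\kappa^{+p}$ for some $p$, then $D$ is $(\kappa,\kappa)$-regular.

(a$'$) If $\Theta=\beth_m(\kappa^{+n})$ with $m\geq1$, then $D$ is $\mu$-decomposable for some $\mu$ with $\kappa\leq\mu\leq2^\kappa$. If moreover $2^\kappa=\kappa^{+p}$ for some $p$, then $D$ is $(\kappa,\kappa)$-regular.

(b) If $\Theta=\beth_m(\kappa^{+n})$ and $\kappa$ is a strong limit cardinal, then either $D$ is $(\cf\kappa,\cf\kappa)$-regular, or $D$ is $\mu$-decomposable for arbitrarily large $\mu<\kappa$.
\end{theorem}

In \cite{L} the case $n=0$ of (a) comes from Proposition 3.3 there, which refines a theorem of Adler and Jorgensen \cite{AJ}. It builds a transfinite chain of partitions and bounds the number of classes at each stage from above and from below. A similar chain gives Silver's finest partition \cite[Lemma 2]{Si}; see Goldberg \cite[Theorem 4.8]{G} for a modern account with $\kappa$ regular. The recursion in Proposition \ref{gap}(i) below is the idea of these authors, in a reduced form. It needs no lower bounds along the way and no finest partition, and it treats regular and singular $\kappa$ alike.

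The main change concerns $n>0$. In \cite{L} one takes the least $q$ for which $\nu^{\kappa^{+q}}$ is not stable and, if $q>0$, proves a model-theoretic inequality involving $\cf(\prod_D\kappa^{+q})$ (Proposition 4.1 and Corollary 4.2 there). One then converts a large cofinality into regularity at $\kappa^{+q}$, descends to $\kappa^+$ by iterating the Kunen--Prikry theorem, and converts regularity into decomposability. We replace all these steps by the single injection \eqref{inj}. Lipparini's inequality restricts functions to initial segments of an ultrapower; we restrict them instead to fixed sets of size $\leq\kappa$. This suffices when $\kappa^{+n}$ lies inside the gap, and when it lies above the gap Proposition \ref{closure} already applies.

\begin{prop}\label{gap}
Suppose that $\theta=\nu^\kappa$ and that $[\kappa,\theta]$ is a gap. Then:

(i) $\theta$ is stable;

(ii) $\nu^\lambda$ is stable for every $\lambda=\kappa^{+n}$.
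\end{prop}

\begin{proof}[Proof of \ref{gap}]
(i) Suppose not. We choose $f_\alpha:I\to\theta$ by recursion on $\alpha<\kappa$, writing
\[
F_\alpha(i)=\langle f_\beta(i)\mid\beta<\alpha\rangle\qquad(\alpha\leq\kappa).
\]
Since $\theta^\kappa=\theta$, \ref{basic}(i) shows that $F_\alpha$ takes fewer than $\kappa$ values on some member of $D$. For $g:{}^\alpha\theta\to\theta$, the class $(g\circ F_\alpha)_D$ depends only on the restriction of $g$ to those values. So there are at most $\theta^\kappa=\theta$ such classes, and we can choose $f_\alpha$ in none of them.

Now let $F_\kappa$ take fewer than $\kappa$ values on $X\in D$. These values are sequences of length $\kappa$, and there are fewer than $\kappa$ pairs of them. Hence some $\alpha<\kappa$ is not the first place of difference of any such pair. This means that, for $i,j\in X$,
\[
F_\alpha(i)=F_\alpha(j)\quad\text{implies}\quad f_\alpha(i)=f_\alpha(j).
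\]
Thus $f_\alpha$ agrees on $X$ with some $g\circ F_\alpha$, contrary to its choice.

(ii) If $\lambda\geq\theta$, then $\lambda=\theta^{+r}$ for some finite $r$, because $\kappa<\theta$. Also $\nu^\lambda=2^\lambda$, because $\nu\leq\theta\leq\lambda$. So $\nu^\lambda$ is stable by (i) and Proposition \ref{closure}(i).

If $\lambda<\theta$, take $\mathcal C$ as in \ref{basic}(iii). Pointwise restriction to the members of $\mathcal C$ defines a map
\begin{equation}\label{inj}
\prod\nolimits_D{}^\lambda\nu\ \longrightarrow\ \prod_{x\in\mathcal C}\Bigl(\prod\nolimits_D{}^x\nu\Bigr).
\end{equation}
This map is injective. Indeed, let $u,v:I\to{}^\lambda\nu$ differ on $X\in D$. Choose $h:I\to\lambda$ so that, for $i\in X$, the functions $u(i)$ and $v(i)$ disagree at $h(i)$. By \ref{basic}(i), $h$ maps some $Y\in D$ into some $x\in\mathcal C$. Then $u(i)|x\neq v(i)|x$ for all $i\in X\cap Y$.

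Since $|{}^x\nu|\leq\theta$, each factor on the right of \eqref{inj} has size $\leq\theta$, by (i). Therefore $|\prod_D\nu^\lambda|\leq\theta^\lambda=\nu^\lambda$.
\end{proof}

\begin{proof}[Proof of \ref{main}]
The assertion in parentheses is Proposition \ref{closure}(ii).

(a) By Proposition \ref{gap}(ii), $[\kappa,\nu^\kappa]$ is not a gap, which is the first claim. If $\nu^\kappa=\kappa^{+p}$, the cardinal $\mu$ so obtained is $\kappa^{+q}$ for some $q\leq p$. Then $D$ is $(\mu,\mu)$-regular by \ref{basic}(ii), and we apply Proposition \ref{ulam} $q$ times.

(a$'$) By Proposition \ref{closure}(i), $2^{\kappa^{+n}}$ is not stable. Apply (a) with $\nu=2$.

(b) Suppose that both alternatives fail. By \ref{basic}(ii), every function from $I$ to $\kappa$ is bounded on a member of $D$, so
\[
\Bigl|\prod\nolimits_D\kappa\Bigr|\leq\sum_{\alpha<\kappa}\Bigl|\prod\nolimits_D\alpha\Bigr|.
\]
The terms with $\alpha$ finite are finite. If $\alpha<\kappa$ is infinite, choose $\rho$ with $\alpha\leq\rho<\kappa$ so large that $D$ is not $\mu$-decomposable for any $\mu\in[\rho,\kappa)$. Since $2^\rho<\kappa$, the interval $[\rho,2^\rho]$ is a gap, and Proposition \ref{gap}(i) gives $|\prod_D\alpha|\leq2^\rho<\kappa$. Hence $\kappa$ is stable. By Proposition \ref{closure}(i) so is $\Theta$, a contradiction.
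\end{proof}

\section{Further remarks.}\label{further}

\begin{remarks}\label{rem}
(a) For $\lambda\geq\kappa$, let $c(\lambda)$ be the least size of a cofinal family in the set of subsets of $\lambda$ of size $\leq\kappa$, ordered by inclusion. The injectivity of \eqref{inj} does not depend on $\lambda$ being a finite successor of $\kappa$. So the same proof shows that, if $[\kappa,\nu^\kappa]$ is a gap and $\kappa\leq\lambda\leq\nu^\kappa$, then
\[
\Bigl|\prod\nolimits_D\nu^\lambda\Bigr|\leq\nu^{\kappa\cdot c(\lambda)}.
\]

(b) Consequently, in Theorem \ref{main}(a) we may replace $\kappa^{+n}$ by any $\lambda$ such that $\kappa\leq\lambda\leq\nu^\kappa$ and $c(\lambda)\leq\lambda$. The same goes for (a$'$), with $\nu=2$. For example, if $c(\kappa^{+\omega})=\kappa^{+\omega+1}\leq2^\kappa$, then $\lambda=\kappa^{+\omega+1}$ qualifies, by the inductive step in the proof of \ref{basic}(iii).
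\end{remarks}

We do not know whether the condition on $c(\lambda)$ can be omitted.

\begin{problem}
Suppose that $[\kappa,2^\kappa]$ is a gap and that $\kappa\leq\lambda\leq2^\kappa$. Must $2^\lambda$ be stable? The first case not covered above is $\lambda=\kappa^{+\omega}$. Compare \cite[Problem 4.4(a)]{L}.
\end{problem}

\end{document}
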